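\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\AM}{AM}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
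\newcommand{\cT}{\mathcal T}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbf P}
\allowdisplaybreaks[1]

\title[Exact parameter gaps and rigidity]{Exact parameter gaps and rigidity\\ for quantized Mabuchi energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the quantized Mabuchi slopes of a finite-energy geodesic ray
are integrals of explicit functions against a unique probability measure.
This turns the parameter bounds of Liu and Zhang into identities.
In dimension $n\ge2$ we classify the rays which attain their bounds.
Their coefficient is optimal in a given K\"ahler class exactly when the
class, multiplied by its $\alpha$-invariant, contains an effective divisor.
Their decay order $\beta^{-n}$ is optimal exactly in the classes of real
divisors, and it improves to $\beta^{1-n}$ in every other class.
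As an application, their criteria for constant scalar curvature K\"ahler
metrics hold at the endpoint of the allowed negative lower bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Existence of a constant scalar curvature K\"ahler (cscK) metric is governed
by coercivity of the Mabuchi functional \cite{BDL2,CC}.
Correspondences of Yau--Tian--Donaldson type read this coercivity from
slopes along degenerations; see \cite{BJ,DZ,Li,MP,Tru,TruK}.
Darvas--Zhang~\cite{DZ} approximate the Mabuchi functional $\cM$ from below
by quantized energies $\cM^\beta$, built from a Monge--Amp\`ere equation
studied by Berman~\cite{Ber}.
Papazachariou~\cite{Pap} compares the resulting stability thresholds.
Darvas--Zhang~\cite{DZ2} use strict growth of the slopes in $\beta$ to deduce
existence from semistability at one parameter.
Liu--Zhang~\cite{LZ} obtain the same conclusion from an explicit lower bound
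for this growth. That bound is our starting point.

Throughout, $(X,\omega)$ is a connected compact K\"ahler manifold of
dimension $n$, and $A$ is the $\alpha$-invariant of $\Omega=\{\omega\}$.
A \emph{ray} is a finite-energy geodesic ray from a smooth potential whose
$J$-slope $J^\rad(u)$ is positive.
We denote by $s_\beta(u)$ the slope of $\cM^\beta$ along $u$, and by
$s_\infty(u)=\cM^\rad(u)$ the slope of $\cM$. For $a\in[0,\infty]$, put
\[
 k_a(b)=\min\{1,(a/b)^{n+1}\},\qquad
 \Gamma_a(\beta,B)=\int_\beta^Bk_a(b)\,db,\qquad
 G_a(\beta)=\Gamma_a(\beta,\infty).
\]
The main theorem of Liu--Zhang~\cite[Theorem~1]{LZ} is the inequality
\begin{equation}\label{eq:LZ}
 s_B(u)-s_\beta(u)\ge\Gamma_A(\beta,B)\,J^\rad(u),
 \qquad 0<\beta<B\le\infty.
\end{equation}
They show that no better coefficient depends only on $n$ and $A$.
They also show that the order $\beta^{-n}$ of $G_A(\beta)$ is optimal for
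each polarization. We first replace \eqref{eq:LZ} by an identity.

\begin{maintheorem}[Exact parameter gaps]\label{main:A}
For every ray $u$ there is a unique probability measure $\sigma_u$ on
$[A,\infty]$ such that
\begin{equation}\label{eq:main}
 s_B(u)-s_\beta(u)=J^\rad(u)\int\Gamma_a(\beta,B)\,d\sigma_u(a),
 \qquad 0<\beta<B\le\infty.
\end{equation}
The least point of the support of $\sigma_u$ is the log canonical threshold
$\tau(u)$ defined in \eqref{eq:tau}.
\end{maintheorem}

Since $\Gamma_a$ increases with $a$, this contains \eqref{eq:LZ}.
It also determines all linear inequalities between parameter gaps that
hold under a lower bound for the $\alpha$-invariant; see
Corollary~\ref{cor:linear}. The proof of \eqref{eq:LZ} in \cite{LZ} rests on a
bound for the second derivative of the quantized entropy in the parameter.
Theorem~\ref{main:A} comes from a positivity formula for the third derivative.

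We next fix the class and consider its optimal coefficient
\[
 \gamma_\Omega(\beta,B)=\inf_u\frac{s_B(u)-s_\beta(u)}{J^\rad(u)}.
\]
For $B\le A$, every ray gives equality in \eqref{eq:LZ}.
To describe the other cases, let $D$ be an effective integral divisor with
$\{D\}=a\Omega$. Define $\varphi_D$ by $\omega+dd^c\varphi_D=[D]/a$ and
$\sup\varphi_D=0$. We call $u$ a \emph{cone ray of $D$} if, for some $R>0$,
\[
 d_1\bigl(u_t-\sup\nolimits_Xu_t,\ \max\{\varphi_D,-Rt\}\bigr)=o(t).
\]
These rays describe the degeneration of $X$ to a cone over $D$.
They are the examples used in \cite[Section~4]{LZ}.

\begin{maintheorem}[Equality and sharpness in a fixed class]\label{main:B}
Let $n\ge2$, let $0<\beta<B\le\infty$, and assume $B>A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For finite $a$, one has $\sigma_u=\delta_a$ if and only if $u$ is a
cone ray of a divisor $D$ with $\{D\}=a\Omega$ and $(X,D)$ log canonical.
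Equality holds in \eqref{eq:LZ} if and only if this happens with $a=A$.
\item If $A\Omega$ is the class of an effective integral divisor, then
$\gamma_\Omega(\beta,B)=\Gamma_A(\beta,B)$. In every other case,
$\gamma_\Omega(\beta,B)>\Gamma_A(\beta,B)$.
\end{enumerate}
\end{maintheorem}

Outside the classes of real divisors, we gain a full power of $\beta$.
Write $N(X)\subset H^{1,1}(X,\R)$ for the real span of the divisor classes.
If $X$ is not projective, then $N(X)$ contains no K\"ahler class.

\begin{maintheorem}[The optimal decay order]\label{main:C}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Omega\in N(X)$, there is $C>0$ such that
$G_A(\beta)\le\gamma_\Omega(\beta,\infty)\le C\beta^{-n}$ for $\beta\ge A$.
\item If $\Omega\notin N(X)$, there is $c=c(X,\Omega)>0$ such that every ray
satisfies
\[
 s_B(u)-s_\beta(u)\ge c\,(\beta^{1-n}-B^{1-n})\,J^\rad(u),
 \qquad A\le\beta<B\le\infty.
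\]
In each dimension there is such a class for which the exponent $n-1$
cannot be lowered.
\end{enumerate}
\end{maintheorem}

With Remark~\ref{rem:point}, this gives the exact order for every K\"ahler
class on a surface. For $n\ge3$ and $\Omega\notin N(X)$, the order lies between
$\beta^{1-n}$ and $\beta^{-1}$, and we do not determine it for each class.
The strict inequality in Theorem~\ref{main:B}\textup{(ii)} is proved by
compactness and is not effective.

Liu--Zhang~\cite[Corollary~1.2]{LZ} derive cscK existence from the bound
$s_\beta\ge-\vartheta G_A(\beta)J^\rad$ with $\vartheta<1$.
They reach $\vartheta=1$ for multiples of an ample anticanonical class, and
they show that this endpoint fails for a log pair
\cite[Theorem~7.7 and Remark~7.8]{LZ}.
Theorem~\ref{main:B} removes the Fano hypothesis.
In the polarized case, let $\HH$ be a maximal connected reductive subgroup of
$\Aut_0(X,L)$, and let $\cT$ be an $\HH$-equivariant test configuration.
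As in \cite{LZ}, $\mathscr R^{\max}_{\beta,\HH}(\cT)$ is the supremum of $s_\beta$
over the rational twists of $\cT$ by a maximal torus of $\HH$, and $N_\HH(\cT)$ is
the infimum of $J^\rad$ over its rational central twists.

\begin{corollary}[The endpoint criteria]\label{cor:endpoint}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class $\Omega$ contains a unique cscK metric if and only if, for some
finite $\beta>0$,
\[
 s_\beta(u^\cT)\ge-G_A(\beta)J^\rad(u^\cT)
\]
for all normal relatively K\"ahler test configurations $\cT$.
If $\Omega=c_1(L)$, normal ample test configurations suffice.
\item Let $\Omega=c_1(L)$, and assume that the Futaki character vanishes on the
center of $\operatorname{Lie}\HH$. Then $\Omega$ contains a cscK metric if and only
if, for some finite $\beta>0$,
\[
 \mathscr R^{\max}_{\beta,\HH}(\cT)\ge-G_A(\beta)N_\HH(\cT)
\]
for all normal ample $\HH$-equivariant test configurations $\cT$.
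\end{enumerate}
\end{corollary}

Assertion \textup{(i)} is false on $\PP^1$; see \cite[Remark~5.2]{LZ}.
Sections~\ref{sec:measure}, \ref{sec:equality} and~\ref{sec:order} prove
Theorems~\ref{main:A}, \ref{main:B} and~\ref{main:C}, in this order.
Section~\ref{sec:endpoint} proves the corollary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantized energies}

We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\omega_u=\omega+dd^cu$.
Integrals of $(n,n)$-forms and top intersection numbers are divided by the
volume of $\Omega$, so that $\int\omega^n=1$.
Let $\cH$ be the space of smooth K\"ahler potentials and $(\cE^1,d_1)$ its
completion \cite{Dar}. With $\bar S=n\,c_1(X)\cdot\Omega^{n-1}$, set
\begin{gather*}
 \AM(u)=\frac1{n+1}\sum_{i=0}^n\int u\,\omega_u^i\wedge\omega^{n-i},\qquad
 J(u)=\int u\,\omega^n-\AM(u),\\
 \cJ_{\Ric}(u)=\sum_{i=0}^{n-1}\int u\Ric(\omega)\wedge\omega_u^i\wedge\omega^{n-1-i}
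   -\bar S\AM(u).
\end{gather*}
The functional $\AM$ is concave. For $u\le w$ in $\cE^1$,
\begin{equation}\label{eq:ordered}
 \frac1{n+1}\int(w-u)\,\omega_u^n\le\AM(w)-\AM(u)=d_1(u,w)\le\int(w-u)\,\omega_u^n.
\end{equation}
The quantized entropy of $u\in\cE^1$ is
\begin{equation}\label{eq:Ent}
 \Ent^b(u)=\sup_{w\in\cE^1}
 \Bigl\{-\log\int e^{b(w-u)}\omega^n+b\bigl(\AM(w)-\AM(u)\bigr)\Bigr\},
\end{equation}
and $\cM^b=\Ent^b-\cJ_{\Ric}$. We call $w$ in \eqref{eq:Ent} a competitor.
By \cite[Section~3]{DZ}, the supremum is attained at the solution $u^b$ of
$\omega_{u^b}^n=e^{b(u^b-u)}\omega^n$, so that
$\Ent^b(u)=b(\AM(u^b)-\AM(u))$. Moreover, $\Ent^b$ is $d_1$-continuous.
Jensen's inequality gives $0\le\Ent^b\le bJ$.

The H\"older estimates of \cite[Proposition~5.1 and Lemma~5.3]{DZ}, and the
corresponding estimate for $J$, have the following consequence.
\begin{enumerate}
\item[(C)] If $T_j\to\infty$, $d_1(0,u_j)=O(T_j)$ and $d_1(u_j,v_j)=o(T_j)$,
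then each of $\Ent^b$, $J$ and $\cJ_{\Ric}$ takes values at $u_j$ and $v_j$ which
differ by $o(T_j)$.
\end{enumerate}

\subsection{Rays and Legendre transforms}\label{sec:rays}

Along a ray, $\cJ_{\Ric}(u_t)/t$ has a finite limit, because $\cJ_{\Ric}$ is a
difference of convex functionals \cite{BDL}. The limit
\[
 e_u(b)=\lim_{t\to\infty}\Ent^b(u_t)/t
\]
exists by \cite[Theorem~1.3]{DZ2}. Thus $s_B-s_\beta=e_u(B)-e_u(\beta)$ for finite
parameters. Also $s_B\uparrow\cM^\rad$ as $B\to\infty$ \cite[Theorem~6.3]{DZ}.
The slopes do not depend on the reference form in $\Omega$.
Every ray is at bounded $d_1$-distance from a ray starting at $0$
\cite[Proposition~4.1]{DL}, and $\sup_Xu_t$ is linear along the latter.
We may therefore assume $u_0=0$ and $\sup_Xu_t=0$.

It is convenient to allow more general paths.
A \emph{normalized subgeodesic} is a path $u_t\in\cE^1$, $t>0$, with the
following properties: $u_{-\log|z|^2}$ is $\omega$-psh on $X\times\{0<|z|<1\}$,
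$u_t\to0$ as $t\to0$, $u_t\le0$, and $\sup_Xu_t$ is bounded.
Then $J^\rad(u)=-\lim\AM(u_t)/t$, and $u_t$ decreases to an $\omega$-psh function
$u_\infty$. We call $u$ \emph{bounded} if $u_t\ge-Rt$ for some $R$.
The geodesic segments from $0$ to $u_T$ increase, as $T\to\infty$, to a geodesic ray
$\bar u\ge u$ with the same $\AM$-slope. Hence $d_1(u_t,\bar u_t)=o(t)$.
By (C), the limit $e_u(b)$ exists for $u$ and equals $e_{\bar u}(b)$.
Bounded rays are dense among all rays for the distance
$\lim d_1(u_t,v_t)/t$ \cite[Theorem~1.5]{DL}.

For $x>0$, put $\hat u_x=\inf_{t>0}(u_t+tx)$.
This function is $\omega$-psh by Kiselman's minimum principle \cite{Kis}.
It is concave and nondecreasing in $x$, and $u_t=\sup_{x>0}(\hat u_x-tx)$.
Let $\vol(\psi)\in[0,1]$ denote the non-pluripolar Monge--Amp\`ere mass of an
$\omega$-psh function $\psi$. If $\psi\le\psi'+O(1)$, then
$\vol(\psi)\le\vol(\psi')$ \cite{WN}.
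The energy formula of the Ross--Witt Nystr\"om correspondence
\cite{RWN,DX}, in the version for subgeodesics \cite[Section~3]{DZ0}, reads
\begin{equation}\label{eq:RWN}
 J^\rad(u)=\int_0^\infty\bigl(1-\vol(\hat u_x)\bigr)\,dx.
\end{equation}
With $\lct(\varphi)=\sup\{c>0:e^{-c\varphi}\in L^1\}$, we define
\begin{equation}\label{eq:tau}
 \tau(u)=\inf_{x>0}\lct(\hat u_x)\ \ge\ \lct(u_\infty)\ \ge\ A.
\end{equation}

\subsection{Lelong numbers and integrability}

For a prime divisor $E$ on a smooth modification of $X$, let $A_X(E)$ be its log
discrepancy. Let $\ord_E\varphi$ be the generic Lelong number along $E$ of the
pullback of $\varphi$, normalized so that $\log|z|^2$ has Lelong number one.
Every $\omega$-psh function satisfies $\ord_E\varphi\le A_X(E)/A$.

Let $\varphi$ be quasi-psh. Demailly's approximants $\varphi_m$ \cite{Dem} have
analytic singularities along the $m$th root of the multiplier ideal
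of $m\varphi$. They satisfy
\begin{equation}\label{eq:Dem}
 \varphi\le\varphi_m+O(1),\qquad e^{m(\varphi_m-\varphi)}\in L^1,\qquad
 \ord_E\varphi-\frac{A_X(E)}m\le\ord_E\varphi_m\le\ord_E\varphi.
\end{equation}
If $\varphi$ is $\omega$-psh, then $\varphi_m$ is $(1+\epsilon_m)\omega$-psh with
$\epsilon_m\to0$. We need the following form of the valuative criterion;
compare \cite[Appendix~B]{BBJ}.

\begin{lemma}[Integrability]\label{lem:val}
Let $\varphi,\psi$ be quasi-psh and $0\le\theta<1$.
If $\ord_E\varphi\le\ord_E\psi+\theta A_X(E)$ for all $E$, then
$e^{\psi-\varphi}\in L^1$.
\end{lemma}

\begin{proof}
Choose $m$ so that $q=m/(m-1)$ satisfies $q(\theta+1/m)<1$.
By \eqref{eq:Dem}, $q(\ord_E\varphi_m-\ord_E\psi_m)<A_X(E)$ for all $E$.
Computing on a common log resolution gives $e^{q(\psi_m-\varphi_m)}\in L^1$.
Now apply H\"older's inequality to
$e^{\psi-\varphi}\le Ce^{\psi_m-\varphi_m}e^{\varphi_m-\varphi}$.
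\end{proof}

\section{The parameter measure}\label{sec:measure}

\subsection{The third parameter derivative}

\begin{lemma}[Third parameter derivative]\label{lem:third}
Let $u\in\cH$ and $e(b)=\Ent^b(u)$. Then $e'\ge0$, $e''\le0$, and
$-b^{n+2}e''(b)$ is nondecreasing.
\end{lemma}

\begin{proof}
We begin with the first two derivatives, as in \cite[Lemma~3.3]{LZ}.
The potential $v=u^b$ is smooth in $b$ by the implicit function theorem.
Dots denote derivatives in $b$. Write $\mu=\omega_v^n$,
$\Delta=\tr_{\omega_v}dd^c$, and
\[
 \eta=v-u,\qquad w=\dot v,\qquad z=\Delta w,\qquad
 Q=-\int wz\,\mu=n\int dw\wedge d^cw\wedge\omega_v^{n-1}.
\]
Differentiating $\mu=e^{b\eta}\omega^n$ gives $z=\eta+bw$ and $\dot\mu=z\mu$.
Since $\int z\,\mu=0$, we obtain
$e'=\AM(v)-\AM(u)-\int\eta\,\mu$, which is nonnegative by concavity. Then
\[
 P:=-e''=\int\eta\,\dot\mu=\int z^2\mu+bQ\ge0.
\]

Let $|dd^cw|^2$ be the sum of the squared eigenvalues of $dd^cw$ with respect to
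$\omega_v$. Put $\Sigma=z^2-|dd^cw|^2$, so that
$\Sigma\mu=n(n-1)(dd^cw)^2\wedge\omega_v^{n-2}$. This form is exact, and it vanishes
for $n=1$. Hence
\begin{equation}\label{eq:bochner}
 \int|dd^cw|^2\mu=\int z^2\mu.
\end{equation}
Differentiating $\dot\mu=(\eta+bw)\mu$ and $\dot\mu=n\,dd^cw\wedge\omega_v^{n-1}$
gives two expressions,
\[
 \ddot\mu=(2w+b\dot w+z^2)\,\mu=(\Delta\dot w+\Sigma)\,\mu.
\]
We have $P'=\int w\,\dot\mu+\int z\,\ddot\mu-b\int w\,\ddot\mu$.
Use the first expression in the second integral and the second expression in the
third. The terms containing $\dot w$ cancel, because $\Delta$ is self-adjoint.
With $bw=z-\eta$, we are left with
\[
 P'=-3Q+\int z^3\mu-b\int w\Sigma\,\mu
   =-3Q+\int z|dd^cw|^2\mu+\int\eta\Sigma\,\mu.
\]
Integration by parts and $dd^c\eta=\omega_v-\omega_u$ give
\[
 \int\eta\Sigma\,\mu=-(n-1)Q+\mathcal R,\qquad
 \mathcal R=n(n-1)\int dw\wedge d^cw\wedge\omega_u\wedge\omega_v^{n-2}\ge0.
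\]
Together with \eqref{eq:bochner}, this yields
\begin{equation}\label{eq:third}
 bP'+(n+2)P=2\int z^2\mu+\int(n+bz)|dd^cw|^2\mu+b\mathcal R.
\end{equation}
Finally, $\Delta z=n+bz-\tr_{\omega_v}\omega_u$.
At a minimum point of $z$ this gives $n+bz>0$, so $n+bz>0$ on $X$.
The right-hand side of \eqref{eq:third} is therefore nonnegative.
\end{proof}

\begin{proposition}[Pointwise representation]\label{prop:pointwise}
For $u\in\cE^1$ with $J(u)>0$, there is a unique probability measure $\sigma_u$ on
$[0,\infty]$ such that
\begin{equation}\label{eq:pointwise}
 \Ent^\beta(u)=J(u)\int\Gamma_a(0,\beta)\,d\sigma_u(a),\qquad\beta>0.
\end{equation}
If $\Ent^\beta(u_j)/J(u_j)$ converges for every $\beta$, then $\sigma_{u_j}$
converges weakly, and its limit represents the limit function.
\end{proposition}

\begin{proof}
Let $u\in\cH$. The competitor $0$ and the bound $e(b)\le bJ(u)$ show that
$e(b)/b\to J(u)$ as $b\to0$. By Lemma~\ref{lem:third}, the function
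$K(y)=e'(y^{-1/(n+1)})$ is nonnegative, nondecreasing and concave on $(0,\infty)$.
Its limit at infinity is $J(u)$. Therefore
\[
 K(y)=K(0+)+\int_{(0,\infty)}\min\{1,y/r\}\,dm(r),\qquad dm(r)=-r\,dK'(r)\ge0,
\]
and $K(0+)+m((0,\infty))=J(u)$.
With $y=b^{-n-1}$ and $r=a^{-n-1}$, the integrand is $k_a(b)$.
Place the mass $K(0+)$ at $a=\infty$ and integrate in $b$.
This proves \eqref{eq:pointwise} for smooth $u$.

Conversely, a representation \eqref{eq:pointwise} determines $K$, and hence the
measure on $(0,\infty]$. The total mass then determines the atom at $0$.
The function $a\mapsto\Gamma_a(0,\beta)$ is continuous on the compact interval
$[0,\infty]$. Weak compactness and uniqueness give the convergence statement.
Approximation in $d_1$ then extends \eqref{eq:pointwise} to $\cE^1$.
\end{proof}

Apply the proposition to $u_t$, where $u$ is a normalized subgeodesic with
$J^\rad(u)>0$. We obtain a probability measure $\sigma_u=\lim\sigma_{u_t}$ with
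\begin{equation}\label{eq:radial}
 e_u(b)=J^\rad(u)\int\Gamma_a(0,b)\,d\sigma_u(a).
\end{equation}
In particular, $e_u$ is concave and of class $C^1$.

\subsection{A volume formula}

We now express $e_u$ through the singularities of $\hat u_x$.
This is a version for test curves of the envelope formulas of
Xia~\cite{Xia} and Darvas--Zhang~\cite{DZ,DZ2}.
We give a direct proof, valid in every K\"ahler class.

\begin{lemma}[A limiting optimizer]\label{lem:limit}
Let $u$ be a normalized subgeodesic, let $b>0$, and put
$\ell=\lim\AM(u_t^b)/t=e_u(b)/b-J^\rad(u)$.
There is a normalized subgeodesic $w\ge u$ such that $\AM(w_t)\ge\ell t$ and
\begin{equation}\label{eq:lelong}
 \ord_E\hat w_x\ge\ord_E\hat u_x-A_X(E)/b\qquad\text{for all $E$ and all $x>0$}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int e^{b(u_T^b-u_T)}\omega^n=1$, Jensen's inequality gives
$\int u_T^b\,\omega^n\le0$. Thus $u_T^b\le C_0$ with $C_0\ge0$ independent of $T$.
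Put $v_T=\max\{u_T,u_T^b-C_0\}$. Then
\[
 u_T\le v_T\le0,\qquad \int e^{b(v_T-u_T)}\omega^n\le2,\qquad
 \AM(v_T)\ge\AM(u_T^b)-C_0.
\]
Let $w^T_t$, $0\le t\le T$, be the geodesic segment from $0$ to $v_T$.
It satisfies $u_t\le w^T_t\le(t/T)v_T$.
Along a sequence $T\to\infty$, these segments converge in $L^1_{\rm loc}$ to a
normalized subgeodesic $w\ge u$.
Every cluster point of $w_t^T$ lies below $w_t$, and $\AM$ is upper
semicontinuous. Hence $\AM(w_t)\ge\ell t$.

Fix $E\subset Y\xrightarrow{\pi}X$ and $x>0$, and write $N(y)=\ord_E\hat u_y$.
This function is convex, nonincreasing and bounded. We may assume $N(x)>0$.
Choose a polydisc $\{|z_i|<4\}$ in $Y$ on which $E=\{z_1=0\}$, on which
$\pi^*\omega=dd^cg$ with $g$ bounded, and on which the density of $\pi^*\omega^n$ is
comparable to $|z_1|^{2A_X(E)-2}$. We omit $\pi^*$ from the notation for functions.
Siu's decomposition \cite{Siu} and the maximum principle give
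$\hat u_y\le N(y)\log|z_1|^2+C$ for $|z_i|\le3$, uniformly in $y$.

Let $-p$ be a subgradient of $N$ at $x$. If $p=0$, then $N\ge N(x)$ everywhere.
This would give $\ord_Eu_t>0$, which is impossible in $\cE^1$. So $p>0$.
Put $S=T/p$. Where $|z_1|^2\le4e^{-S}$ and $|z_i|\le3$, we have
\[
 u_T\le\sup_{y>0}\bigl(-N(y)S-pSy\bigr)+C=-S\bigl(N(x)+px\bigr)+C.
\]
Consider a point with $|z_1|^2=e^{-S}$ and $|z_i|\le1$.
Apply the submean inequality to $e^{b(v_T+g)}$ on the polydisc of radii
$(e^{-S/2}/2,1,\dots,1)$ about this point.
The integral bound for $v_T$ gives
\[
 v_T\le-\kappa S+C,\qquad \kappa=N(x)+px-A_X(E)/b.
\]
By the maximum principle, the same bound holds for $|z_1|^2\le e^{-S}$.

The function
$s\mapsto\sup\{w^T_{ps}+g:|z_1|^2\le e^{-s},\ |z_i|\le1\}$ is convex on $(0,S)$.
Its upper limits at the two ends are at most $C$ and $-\kappa S+C$.
Hence $w^T_{ps}\le-\kappa s+C$ for $|z_1|^2<e^{-s}$ and $|z_i|<1$,
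with $C$ independent of $T$.
This bound holds on an open set of $(z,s)$, so it passes to $w$.
On that set,
\[
 \hat w_x\le w_{ps}+psx\le-\bigl(N(x)-A_X(E)/b\bigr)s+C.
\]
This proves \eqref{eq:lelong}.
\end{proof}

For $x,h>0$, let $\cA(x,h)$ be the set of $\omega$-psh functions $\psi$ for which
there is $h'\in(0,h)$ with
\[
 \ord_E\psi\ge\ord_E\hat u_x-h'A_X(E)\qquad\text{for all }E.
\]
It contains $\hat u_x$, and it contains $0$ when $h>1/A$. Define
\[
 W(x,h)=\sup_{\psi\in\cA(x,h)}\vol(\psi),\qquad
 F(h)=\int_0^\infty\bigl(1-W(x,h)\bigr)\,dx.
\]
The function $W$ is nondecreasing in both variables.
If $\psi\in\cA(x,h)$, then \eqref{eq:Dem} shows that
$\psi_m/(1+\epsilon_m)$ lies in $\cA(x,h)$ for large $m$ and has at least the same
volume. So only functions with analytic singularities are needed.
For such a function, $\pi^*\omega_\psi$ is, on a log resolution $\pi$, the sum of an
effective real divisor $D$ and a positive current with bounded potentials. The class
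\begin{equation}\label{eq:xi}
 \xi=\pi^*\Omega-\{D\}
\end{equation}
is nef, and $\vol(\psi)=\xi^n$.
A convex combination of elements of $\cA(x,h)$ and $\cA(x',h')$ belongs to the set
with the combined parameters, because $\ord_E\hat u_x$ is convex in $x$.
On a common resolution, its class \eqref{eq:xi} is the same combination of the two
classes. The Khovanskii--Teissier inequality now shows that $W^{1/n}$ is concave.
In particular, $W$ is continuous.

\begin{proposition}[Volume formula]\label{prop:volume}
Every bounded normalized subgeodesic satisfies
$e_u(b)=b\bigl(J^\rad(u)-F(1/b)\bigr)$.
\end{proposition}

\begin{proof}
Let $u_t\ge-Rt$. Then $W(x,h)=1$ for $x\ge R$, so $F$ is continuous.
For $w$ as in Lemma~\ref{lem:limit} and $h>1/b$, we have $\hat w_x\in\cA(x,h)$.
By \eqref{eq:RWN}, $-\ell\ge J^\rad(w)\ge F(h)$.
Letting $h\downarrow1/b$ gives the upper bound for $e_u(b)$.

For the lower bound, take $0<x_1<\dots<x_{r+1}=R$ and nonpositive
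$\psi_i\in\cA(x_i,1/b)$ for $i\le r$. Put
$w_t=\max\{u_t,\psi_1-tx_1,\dots,\psi_r-tx_r\}$. Then
\[
 e^{b(w_t-u_t)}\le1+\sum_ie^{b(\psi_i-\hat u_{x_i})},
\]
and the right-hand side is integrable by Lemma~\ref{lem:val}.
The competitor $w_t$ therefore gives $e_u(b)\ge b(J^\rad(u)-J^\rad(w))$.
Since $\hat w_x\ge\psi_i$ for $x\ge x_i$, formula \eqref{eq:RWN} gives
\[
 J^\rad(w)\le x_1+\sum_i(x_{i+1}-x_i)\bigl(1-\vol(\psi_i)\bigr).
\]
Optimize the $\psi_i$ and refine the partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Equation~\eqref{eq:radial} gives \eqref{eq:main} for finite $B$, and monotone
convergence gives it for $B=\infty$.
We prove the assertion on the support for every normalized subgeodesic with
$J^\rad(u)>0$. By \eqref{eq:radial}, $\sigma_u([0,b))=0$ if and only if
$e_u(b)=bJ^\rad(u)$.

Let $b<\tau(u)$. Since $u_t\ge\hat u_x-tx$ for every $x>0$, we have
\begin{equation}\label{eq:subexp}
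 \log\int e^{-bu_t}\omega^n=o(t).
\end{equation}
The competitor $0$ then gives $e_u(b)=bJ^\rad(u)$.
Conversely, suppose that $e_u(b)=bJ^\rad(u)$.
Then $\ell=0$ in Lemma~\ref{lem:limit}, and so $w=0$.
By \eqref{eq:lelong} and Lemma~\ref{lem:val}, $\lct(\hat u_x)\ge b$ for all $x$.
Thus the support begins at $\tau(u)\ge A$.
Uniqueness follows as in Proposition~\ref{prop:pointwise}, since \eqref{eq:main}
determines $e_u'$.
\end{proof}

\subsection{Rays defined by divisors}

\begin{proposition}[Divisorial examples]\label{prop:examples}
Let $D_1,\dots,D_r$ be effective integral divisors such that $(X,\sum D_i)$ is log
canonical. Suppose that $\omega=\theta_0+\sum y_i\theta_i$, where $y_i>0$, all the
$\theta_i$ are smooth closed semipositive forms, and $\theta_i\in\{D_i\}$ for
$i\ge1$. Put
\[
 P(y)=\int\Bigl(\theta_0+\sum_i\min\{y,y_i\}\,\theta_i\Bigr)^n.
\]
Then there is a ray $u$ with
\begin{equation}\label{eq:example}
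 e_u'(b)=\int_0^{1/b}y\,dP(y),\qquad J^\rad(u)=\int_0^\infty y\,dP(y).
\end{equation}
\end{proposition}

\begin{proof}
Choose $f_i$ with $\theta_i+dd^cf_i=[D_i]$ and $\sup f_i=0$. Set
\[
 \psi_x=\sum_i(y_i-x)_+f_i,\qquad u_t=\max_{x\ge0}(\psi_x-tx).
\]
The function $\psi_x$ is $\omega$-psh, concave in $x$, and has volume $P(x)$.
Hence $u$ is a bounded normalized subgeodesic with $\hat u_x=\psi_x$.
Log canonicity gives $\psi_{x+h'}\in\cA(x,h)$ for $h'<h$.
Conversely, any $\psi\in\cA(x,h)$ has Lelong number at least $(y_i-x-h)_+$ along
each component of $D_i$. Thus $\psi\le\psi_{x+h}+O(1)$.
It follows that $W(x,h)=P(x+h)$.
Proposition~\ref{prop:volume} and \eqref{eq:RWN} give
$e_u(b)=b\int_0^{1/b}(1-P(y))\,dy$, and \eqref{eq:example} follows.
Finally, replace $u$ by the geodesic ray $\bar u$.
\end{proof}

Take $r=1$, $\theta_0=0$, $\theta_1=a\omega$ and $y_1=1/a$.
Then $P(y)=\min\{1,ay\}^n$, and \eqref{eq:example} gives $e_u'=J^\rad(u)k_a$.
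Rescaling time does not change $\sigma_u$. By (C), we conclude that
\begin{equation}\label{eq:cone}
 \sigma_u=\delta_a\quad\text{for every cone ray of a log canonical divisor in }a\Omega.
\end{equation}
This recovers the computation in \cite[Proposition~4.5]{LZ}.

\begin{corollary}[All linear inequalities]\label{cor:linear}
Fix $n$, $A_0>0$, real numbers $c_0,\dots,c_r$, and finite $0<\beta_i<B_i$.
The inequality $\sum_{i\ge1}c_i(s_{B_i}-s_{\beta_i})\ge c_0J^\rad$ holds for all rays
in all $n$-dimensional K\"ahler classes with $A\ge A_0$ if and only if
$\sum_{i\ge1}c_i\Gamma_a(\beta_i,B_i)\ge c_0$ for all finite $a\ge A_0$.
\end{corollary}

\begin{proof}
For sufficiency, integrate against $\sigma_u$.
For necessity, use a cone ray of a hyperplane $H\subset\PP^n$ in the class
$\{H\}/a$. This class has $\alpha$-invariant $a$.
\end{proof}

\begin{remark}[A bound in terms of the entropy]
Suppose that the slope $\Ent^\rad(u)=\lim_{b\to\infty}e_u(b)$ of the entropy is
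finite. By \eqref{eq:radial}, the mean of $\sigma_u$ is
$\bar a=\frac n{n+1}\Ent^\rad(u)/J^\rad(u)\ge\tau(u)$.
Since $G_a(\beta)$ is convex in $a$, Theorem~\ref{main:A} gives
$\cM^\rad(u)-s_\beta(u)\ge G_{\bar a}(\beta)J^\rad(u)$.
\end{remark}

\section{Equality in the parameter bounds}\label{sec:equality}

In this section $n\ge2$. We study sequences of smooth potentials whose measures
converge to a Dirac mass. Both parts of Theorem~\ref{main:B} follow from this case.

\subsection{Attenuation of singularities}

The next lemma is a uniform version of the attenuation procedure of
Kiselman and Demailly \cite{Kis,Dem}.

\begin{lemma}[Attenuation]\label{lem:atten}
Let $u_j\in\cH$, with $\sup u_j=0$, converge in $L^1$ to an $\omega$-psh function
$\varphi$. Fix $\gamma>0$, and let $Z_\gamma$ be the set where the Lelong number of
$\varphi$ is at least $\gamma$. There are $K\ge1$ and $K\omega$-psh functions
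$\psi_j\le0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $b\in(0,1/\gamma)$, the integrals $\int e^{b(\psi_j-u_j)}\omega^n$ are
bounded.
\item On each compact subset of $X\setminus Z_\gamma$, the $\psi_j$ are uniformly
bounded for large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants below do not depend on $j$, and we write $u=u_j$.
Choose finitely many coordinate balls of radius $6$ whose concentric unit balls
cover $X$. On the $i$th ball, write $\omega=dd^cg_i$ with $g_i$ bounded.
For $|z|<3$ and $s>0$, let $m_i(z,s)$ be the mean of $u+g_i$ over the ball of center
$z$ and radius $e^{-s/2}$. It is convex and nonincreasing in $s$.
By Kiselman's principle, the function
\[
 \psi^i(z)=\inf_{s>0}\bigl(m_i(z,s)+\gamma s\bigr)-g_i(z)
\]
is $\omega$-psh.

The normalized $\omega$-psh functions form a compact set in $L^1$.
So the slopes in $s$ of these means, and of the suprema over the same balls, are
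uniformly bounded. By Harnack's inequality, the mean and the supremum differ by a
bounded amount. Small balls in two charts are comparable, and hence
$|\psi^i-\psi^k|\le C$ on overlaps.
Take smooth functions $-1\le\chi_i\le0$, equal to $0$ for $|z|\le1$ and to $-1$ for
$|z|\ge2$. For large constants $C_1$ and $C_2$, the function
$\psi_j=\max_i(\psi^i+C_1\chi_i)-C_2$ is nonpositive and $K\omega$-psh on $X$.
It differs from each $\psi^i$ by a bounded amount.

Jensen's formula and Fubini's theorem show that the nonnegative function
$m_i(\cdot,s)-u-g_i$ has $L^1$ norm at most $Ce^{-s}$.
Let $k(z)$ be the least positive integer $s$ for which its value at $z$ is at most
one. The set $\{k>s\}$ has measure at most $Ce^{-s}$, and $\psi^i-u\le1+\gamma k$.
This proves (i).

If $z_0\notin Z_\gamma$, then the means of $\varphi$ satisfy
$m_i(z_0,s_1-1)-m_i(z_0,s_1)<\gamma$ for some $s_1>1$.
The same inequality holds for $u_j$ near $z_0$ when $j$ is large.
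By convexity, $m_i(z,s)+\gamma s$ is then increasing for $s\ge s_1$.
It is therefore at least $m_i(z,s_1)\ge-C$ for all $s>0$. This proves (ii).
\end{proof}

\subsection{Sequences with a concentrated measure}

\begin{proposition}[Concentration on a divisor]\label{prop:rigid}
Let $0<a<\infty$. Let $u_j\in\cH$ satisfy $\sup u_j=0$ and
$T_j:=\frac{n+1}nJ(u_j)\to\infty$, and let $u_j\to\varphi$ in $L^1$, with $\varphi$
an $\omega$-psh function. Assume that
\[
 \sigma_{u_j}\to\delta_a,\qquad
 \log\int e^{-cu_j}\omega^n=o(T_j)\quad\text{for every }c\in(0,a).
\]
Then $\int|u_j+T_j|\,\omega_{u_j}^n=o(T_j)$.
Moreover, $\omega_\varphi$ is a finite sum $\sum c_i[D_i]$, with distinct prime
divisors $D_i$ and $c_i\ge1/a$.
\end{proposition}

\begin{proof}
We may pass to subsequences, and we write $u=u_j$ and $T=T_j$.
By a diagonal argument, there are $a_j\uparrow a$ with
$\log\int e^{-a_ju}\omega^n=o(T)$. Note that $\int u\,\omega^n=O(1)$.

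\smallskip\noindent\emph{Step 1: the mixed energies.}
For $0\le i\le n-1$, put
$q_i=\int du\wedge d^cu\wedge\omega_u^i\wedge\omega^{n-1-i}\ge0$. Then
\[
 J(tu)=n\sum_i\binom{n-1}iq_i\int_0^t(t-s)s^i(1-s)^{n-1-i}\,ds,\qquad
 J(u)=\sum_i\frac{n-i}{n+1}\,q_i.
\]
We may assume that $q_i/J(u)\to\bar q_i$. Then $J(tu)/J(u)$ converges to a polynomial
$\bar p(t)$ with $\bar p(0)=\bar p'(0)=0$ and $\bar p''(0)=n\bar q_0$.
For $b>a$, use the competitor $t_ju$ with $t_j=1-a_j/b$. It gives
\begin{equation}\label{eq:scaled}
 \Ent^b(u)\ge b\bigl(\AM(t_ju)-\AM(u)\bigr)-o(T).
\end{equation}
On the other hand, $\Ent^b(u)/J(u)$ tends to
\[
 \Gamma_a(0,b)=b\bigl(1-p(1-a/b)\bigr),\qquad
 p(t)=\frac{(1-t)^{n+1}-1+(n+1)t}n.
\]
Hence $\bar p\ge p$ on $(0,1)$. Comparing second derivatives at $0$ gives
$\bar q_0\ge(n+1)/n$. Since $\sum_i\frac{n-i}{n+1}\bar q_i=1$, we conclude that
\begin{equation}\label{eq:flat}
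 q_0=T+o(T),\qquad q_i=o(T)\quad(i\ge1),\qquad \int(-u)\,\omega_u^n=T+o(T).
\end{equation}
Consequently $\bar p=p$, and \eqref{eq:scaled} is an equality up to $o(T)$.

\smallskip\noindent\emph{Step 2: the law of $-u/T$ tends to a Dirac mass.}
We use an auxiliary Calabi--Yau equation, as in the method of Chiose and
Popovici (see \cite{Pop}), and the iterated Cauchy--Schwarz argument of \cite{BBGZ}.
First note that nonpositive $w_0,\dots,w_{n-1}\in\cH$ satisfy
\begin{equation}\label{eq:mixed}
 \int dw_0\wedge d^cw_0\wedge\omega_{w_1}\wedge\dots\wedge\omega_{w_{n-1}}
 \le C_n\max_i\bigl(-\AM(w_i)\bigr).
\end{equation}
Indeed, if $\bar w$ is the mean of the $w_i$, the left-hand side is at most
$n^{n+1}\int(-\bar w)\,\omega_{\bar w}^n$, and $\AM$ is concave.

Fix a smooth strictly increasing function $f_0:\R\to[1,2]$ with bounded derivative.
Put $f=f_0(-u/T)$ and $m=\int f^n\omega_u^n$.
By Yau's theorem there is $w\in\cH$ with $\omega_w^n=m^{-1}f^n\omega_u^n$ and
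$\sup w=0$. Integration by parts, the Cauchy--Schwarz inequality and
\eqref{eq:mixed} give
\[
 -\AM(w)\le\int(-w)\,\omega_w^n\le2^n\int(-w)\,\omega_u^n
 \le C+C\sqrt{T\,(T-\AM(w))}.
\]
Thus $\AM(w)=O(T)$. For $i\ge1$ and $i+k\le n-1$, set
\[
 q_{i,k}=\int du\wedge d^cu\wedge\omega_u^i\wedge\omega_w^k\wedge\omega^{n-1-i-k}.
\]
If $i+k\le n-2$ and $\Theta=\omega_u^i\wedge\omega_w^k\wedge\omega^{n-2-i-k}$, then
\[
 q_{i,k+1}-q_{i,k}=\int du\wedge d^cw\wedge(\omega_u-\omega)\wedge\Theta
 \le C\sqrt T\bigl(\sqrt{q_{i+1,k}}+\sqrt{q_{i,k}}\bigr).
\]
By \eqref{eq:flat} and induction on $k$, all $q_{i,k}$ are $o(T)$.
Another use of the Cauchy--Schwarz inequality and \eqref{eq:mixed} gives
\[
 \int f\,(\omega_u\wedge\omega_w^{n-1}-\omega_u^n)
 =\frac1T\sum_{k=0}^{n-2}\int f_0'(-u/T)\,du\wedge d^c(w-u)
     \wedge\omega_u^{n-1-k}\wedge\omega_w^k=o(1).
\]
The arithmetic--geometric mean inequality gives
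$\omega_u\wedge\omega_w^{n-1}\ge m^{(1-n)/n}f^{n-1}\omega_u^n$. Therefore
\begin{equation}\label{eq:reverse}
 \Bigl(\int f^n\omega_u^n\Bigr)^{1/n}\le\int f\,\omega_u^n+o(1).
\end{equation}
By \eqref{eq:flat}, the laws of $-u/T$ under $\omega_u^n$ are tight, and we may assume
that they converge. For the limit law, \eqref{eq:reverse} is the equality case of
H\"older's inequality. Since $n\ge2$, the limit is $\delta_\kappa$ for some
$\kappa\in[0,1]$.

\smallskip\noindent\emph{Step 3: convergence in mean.}
Fix $\kappa'>\kappa$ and $b>0$. Choose $0<\epsilon<\min\{1,A/b\}$, and put $s=\kappa'T$.
The set $\{u\le-s\}$ has $\omega_u^n$-mass $o(1)$.
So for large $j$ there is a smooth $\rho>0$, at least one on this set, with
$\int\rho\,\omega_u^n<\epsilon^n$.
Let $w\in\cH$ satisfy $\sup w=0$ and
$\omega_w^n=\rho\,\omega_u^n/\int\rho\,\omega_u^n$.
At a minimum point of $u-\epsilon w$ we have $\omega_u\ge\epsilon\omega_w$.
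This forces $\rho<1$, and hence $u>-s$, at that point.
Thus $u\ge\epsilon w-s$ on $X$.

The function $\chi=\max\{u,-s\}$ therefore satisfies
$\int e^{b(\chi-u)}\omega^n\le\int e^{-b\epsilon w}\omega^n\le C$.
Using it as a competitor, we obtain from \eqref{eq:ordered} that
\[
 \frac b{n+1}\int(-u-s)_+\,\omega_u^n\le\Ent^b(u)+C\le aT+o(T).
\]
Since $b$ is arbitrary, $\int(-u-\kappa'T)_+\,\omega_u^n=o(T)$ for every
$\kappa'>\kappa$. With the last formula of \eqref{eq:flat}, this gives $\kappa=1$ and
$\int|u+T|\,\omega_u^n=o(T)$.

If $g$ is a smooth $1$-Lipschitz function, integration by parts gives
\[
 \Bigl|\int g(u)\,(\omega_u^n-\omega_u\wedge\omega^{n-1})\Bigr|
 \le q_1+\dots+q_{n-1}=o(T).
\]
Approximating $|\cdot+T|$ uniformly by such functions, we also obtain
\begin{equation}\label{eq:trace}
 \int|u+T|\,\omega_u\wedge\omega^{n-1}=o(T).
\end{equation}

\smallskip\noindent\emph{Step 4: the limit current.}
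Fix $\gamma<1/a$ and $b_1\in(a,1/\gamma)$, and let $\psi=\psi_j$ be given by
Lemma~\ref{lem:atten}. For $b\in(a,b_1)$, define $\theta$ by
$b=\theta b_1+(1-\theta)a_j$.
If $b$ is fixed close enough to $a$, then $w'=\theta b_1\psi/b$ is $\omega$-psh for
large $j$. H\"older's inequality gives
\[
 \int e^{b(w'-u)}\omega^n\le
 \Bigl(\int e^{b_1(\psi-u)}\omega^n\Bigr)^\theta
 \Bigl(\int e^{-a_ju}\omega^n\Bigr)^{1-\theta}\le e^{o(T)}.
\]
Put $w_0=t_ju$ and $w_1=\max\{w_0,w'\}$. Then
$\int e^{b(w_1-u)}\omega^n\le e^{o(T)}$.
Since \eqref{eq:scaled} is an equality up to $o(T)$, the competitor $w_1$ gives
$\AM(w_1)-\AM(w_0)=o(T)$.
Now $\omega_{w_0}^n\ge nt_j(1-t_j)^{n-1}\omega_u\wedge\omega^{n-1}$, and
$t_j\to1-a/b\in(0,1)$. By \eqref{eq:ordered},
\[
 \int(w_1-w_0)\,\omega_u\wedge\omega^{n-1}=o(T).
\]
On a compact set $K'\subset X\setminus Z_\gamma$ we have $w_1-w_0\ge-t_ju-C$.
Hence $\int_{K'}(-u)\,\omega_u\wedge\omega^{n-1}=o(T)$, and \eqref{eq:trace} gives
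$\int_{K'}\omega_u\wedge\omega^{n-1}\to0$.

It follows that $\omega_\varphi$ is supported in $Z_\gamma$.
This is a proper analytic subset by Siu's theorem \cite{Siu}.
By the support theorem, $\omega_\varphi$ is a combination of the divisorial
components of $Z_\gamma$. Its coefficients are generic Lelong numbers, so they are at
least $\gamma$. Let $\gamma\uparrow1/a$.
\end{proof}

\subsection{The equality cases}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Since $B>A$, we have
\begin{equation}\label{eq:strict}
 \Gamma_a(\beta,B)>\Gamma_A(\beta,B)\qquad(a>A),
\end{equation}
and the left-hand side is nondecreasing in $a$.
So equality holds in \eqref{eq:LZ} exactly when $\sigma_u=\delta_A$.

(i) One direction is \eqref{eq:cone}. For the other, let $\sigma_u=\delta_a$.
Then $\tau(u)=a$ by Theorem~\ref{main:A}.
Take any sequence $t_j\to\infty$. By decreasing approximation, choose
$\phi_j\in\cH$ with $\sup\phi_j=0$, $\phi_j\ge u_{t_j}-1$ and
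$d_1(\phi_j,u_{t_j})\to0$, such that $\phi_j\to u_\infty$ in $L^1$.
By (C) and \eqref{eq:subexp}, Proposition~\ref{prop:rigid} applies to $\phi_j$.
Thus $\omega_{u_\infty}=\sum c_i[D_i]$ with $c_i\ge1/a$.

Put $R=\frac{n+1}nJ^\rad(u)$ and $v_t=\max\{u_\infty,-Rt\}$.
Then $\hat v_x=(1-x/R)_+u_\infty$ has volume $\min\{1,x/R\}^n$.
By \eqref{eq:RWN}, $J^\rad(v)=J^\rad(u)$.
Let $T_j=\frac{n+1}nJ(\phi_j)=Rt_j+o(t_j)$ and $\chi_j=\max\{\phi_j,-T_j\}$.
The first assertion of Proposition~\ref{prop:rigid} and \eqref{eq:ordered} give
$d_1(\phi_j,\chi_j)=o(t_j)$.
Moreover, $\chi_j\ge v_{t_j}-o(t_j)$, and these two functions have the same energy
$\AM$ up to $o(t_j)$. Hence $d_1(\chi_j,v_{t_j})=o(t_j)$.
As the sequence was arbitrary, $d_1(u_t,v_t)=o(t)$.

By (C), $\sigma_v=\delta_a$. The support statement, applied to $v$, gives
$\lct(u_\infty)=\tau(v)=a$. So every $c_i$ equals $1/a$, and $D=\sum D_i$ is log
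canonical. Thus $u_\infty=\varphi_D$, and $u$ is a cone ray of $D$.

(ii) Let $D$ be an effective integral divisor in $A\Omega$.
Since $\lct(\varphi_D)\ge A$, the pair $(X,D)$ is log canonical.
By \eqref{eq:cone}, its cone rays give equality in \eqref{eq:LZ}.

Conversely, suppose that $\gamma_\Omega(\beta,B)=\Gamma_A(\beta,B)$.
By \eqref{eq:main} and \eqref{eq:strict}, there are rays $u^j$ with
$\sigma_{u^j}\to\delta_A$.
Approximate $u^j_t$ by a smooth potential, for $t$ large depending on $j$.
This produces $\phi_j\in\cH$ with $\sup\phi_j=0$, $J(\phi_j)\to\infty$ and
$\sigma_{\phi_j}\to\delta_A$. We may assume that $\phi_j\to\varphi$ in $L^1$.
The definition of $A$ supplies the integrability hypothesis of
Proposition~\ref{prop:rigid}. So $\omega_\varphi=\sum c_i[D_i]$ with $c_i\ge1/A$.
Also $c_i=\ord_{D_i}\varphi\le1/A$. Hence $A\Omega=\{\sum D_i\}$.
\end{proof}

\section{The optimal decay order}\label{sec:order}

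\subsection{Classes outside \texorpdfstring{$N(X)$}{N(X)}}

Assume that $n\ge2$ and $\Omega\notin N(X)$.
Constants in this subsection depend only on $(X,\Omega)$.
The gain in Theorem~\ref{main:C} comes from the fact that divisors cannot exhaust
such a class.

\begin{lemma}[Intersection estimates]\label{lem:coh}
Let $\xi,\xi'$ be nef classes of the form \eqref{eq:xi} on the same modification.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\xi\cdot(\xi')^{n-1}\ge c\,(\xi')^n$, with $c>0$.
\item One has
$\bigl(\frac{\xi+\xi'}2\bigr)^n+c_0\ge\sqrt{(\xi^n+c_0)((\xi')^n+c_0)}$,
where $c_0=0$ if $n\ge3$ and $c_0>0$ if $n=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The class $\pi_*\xi$ is pseudoeffective and lies in the affine space
$\Omega+N(X)$, which does not contain $0$.
The degree against $\Omega^{n-1}$ dominates a norm on the pseudoeffective cone.
Hence $\xi\cdot\pi^*\Omega^{n-1}\ge c'>0$.
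The reverse Khovanskii--Teissier inequality for nef classes
\cite[Theorem~5.7]{LX} states that
\[
 n\,\bigl(\xi\cdot(\xi')^{n-1}\bigr)\bigl(\xi'\cdot\pi^*\Omega^{n-1}\bigr)
 \ge(\xi')^n\,\bigl(\xi\cdot\pi^*\Omega^{n-1}\bigr).
\]
Since $\xi'\cdot\pi^*\Omega^{n-1}\le1$, this proves (i).

(ii) For $c_0=0$ this follows from the Khovanskii--Teissier inequality.
Let $n=2$. If $X$ is not projective, Kodaira's projectivity criterion shows that the
real divisor class $\xi-\xi'$ has nonpositive square.
Then $(\frac{\xi+\xi'}2)^2\ge\frac12(\xi^2+(\xi')^2)$, and $c_0=1$ works.

If $X$ is projective, let $\theta\ne0$ be the component of $\Omega$ orthogonal to
$N(X)$. By the Hodge index theorem, $c_0=-\theta^2>0$.
Every class $\xi\in\pi^*\Omega+N(Y)$ on the modification $Y$ satisfies
$(\xi-\pi^*\theta)^2=\xi^2+c_0$.
The classes $\xi-\pi^*\theta$ and $\xi'-\pi^*\theta$ thus have positive square.
They also have nonnegative degree against the pullback of an ample divisor.
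The Hodge index theorem, applied to these two classes, gives (ii).
\end{proof}

\begin{proposition}[Improved derivative bound]\label{prop:improved}
Every bounded ray satisfies $e_u'(b)\ge c\,b^{-n}J^\rad(u)$ for $b\ge A$, with $c>0$.
\end{proposition}

\begin{proof}
Rescale time so that $J^\rad(u)=1$.
By Proposition~\ref{prop:volume}, $F(h)=1-h\,e_u(1/h)$.
So $F$ is convex and $C^1$, takes values in $[0,1]$, and vanishes for $h\ge1/A$.
Moreover,
\begin{equation}\label{eq:eF}
 e_u'(1/h)=1-F(h)+hF'(h).
\end{equation}

\smallskip\noindent\emph{Lower bounds for $W$.}
For $0<t\le1/2$, Lemma~\ref{lem:coh}(i) gives
$((1-t)\xi+t\xi')^n\ge ct^{n-1}(\xi')^n$.
Take $\xi'$ from $\cA(x',h')$, and take $\xi$ from $\cA(\delta,\delta)$ with
$\delta\downarrow0$. By continuity of $W$,
\[
 W(tx',th')\ge ct^{n-1}W(x',h').
\]
We have $W(x',2/A)=1$ for all $x'$. We also have $W(2,h')\ge1/2$ for all $h'$, since
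$F\le1$. These two choices give a constant $c_1>0$ with
\begin{equation}\label{eq:Wlower}
 W(x,h)\ge c_1\max\{h,\min\{x,1\}\}^{n-1},\qquad x>0,\quad 0<h\le1/A.
\end{equation}

\smallskip\noindent\emph{A second difference of $F$.}
We perturb the one-dimensional transport proof of the Pr\'ekopa--Leindler
inequality. Fix $0<h\le1/(3A)$. For $i=1,2,3$, put
\[
 W_i=W(\cdot,ih),\qquad F_i=F(ih),\qquad X_i(r)=|\{x>0:W_i(x)<r\}|.
\]
Then $F_i=\int_0^1X_i(r)\,dr$. By \eqref{eq:Wlower}, $W_i\ge r_0:=c_1h^{n-1}$.
Let $0<\epsilon\le r_0/2$. For $r_0/2<r<1$, set
\[
 r_\pm=r\pm\epsilon(1-r)\in(0,1),\qquad \rho(r)=\frac{(1-r)^2}{r+c_0}.
\]
If $x>X_1(r_-)$ and $y>X_3(r_+)$, then Lemma~\ref{lem:coh}(ii) gives
\[
 W_2\Bigl(\frac{x+y}2\Bigr)\ge\sqrt{(r_-+c_0)(r_++c_0)}-c_0\ge r-\epsilon^2\rho(r).
\]
Hence $2X_2(r-\epsilon^2\rho(r))\le X_1(r_-)+X_3(r_+)$.
Integrate this inequality over $r_0/2<r<1$. The right-hand side contributes at most
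\[
 \frac{F_1}{1+\epsilon}+\frac{F_3}{1-\epsilon}
 \le F_1+F_3-\epsilon(F_1-F_3)+3\epsilon^2.
\]
Since $\rho$ is decreasing, $r>W_2(x)+\epsilon^2\rho(W_2(x))$ implies
$r-\epsilon^2\rho(r)>W_2(x)$. By Fubini's theorem, the left-hand side therefore
contributes at least $2F_2-2\epsilon^2\int_0^\infty\rho(W_2)\,dx$.

If $n=2$, the last integral is at most $F_2/c_0$.
If $n\ge3$, \eqref{eq:Wlower} bounds it by
\[
 c_1^{-1}\int_0^1\max\{h,x\}^{1-n}\,dx+c_1^{-1}F_2\le Ch^{2-n}.
\]
In both cases,
\begin{equation}\label{eq:second}
 F_1-2F_2+F_3\ge\epsilon(F_1-F_3)-C\epsilon^2h^{2-n}.
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Put $b=1/(3h)$. Let $H$ be the difference between $F$ and its tangent line at $3h$.
It is nonnegative and nonincreasing on $(0,3h]$. By \eqref{eq:eF},
\[
 e_u'(b)\ge H(0+)\ge H(h)-2H(2h)+H(3h)=F_1-2F_2+F_3.
\]
Convexity and $F(1/A)=0$ give $F_3\le|F'(3h)|(1/A-3h)$.
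So \eqref{eq:eF} also gives $e_u'(b)\ge1-|F'(3h)|/A$.
If $|F'(3h)|\le A/2$, then $e_u'(b)\ge1/2$.
Otherwise $F_1-F_3\ge2h|F'(3h)|\ge Ah$.
In that case take $\epsilon=\delta h^{n-1}$ in \eqref{eq:second}, with $\delta>0$
small and independent of $h$ and $u$. This gives
$e_u'(b)\ge(A\delta-C\delta^2)h^n\ge ch^n$.
\end{proof}

\subsection{Optimality of the exponents}

\begin{proof}[Proof of Theorem~\ref{main:C}]
(i) The lower bound is \eqref{eq:LZ}.
The K\"ahler classes in $N(X)$ form an open convex cone in which rational classes are
dense. So $\Omega=\sum y_i\{D_i\}$ with $y_i>0$ and $D_i$ very ample.
By Bertini's theorem, we may assume that $\sum D_i$ has simple normal crossings.
Apply Proposition~\ref{prop:examples} with $\theta_0=0$ and K\"ahler forms $\theta_i$.
For $y\le\min y_i$ we have $P(y)=y^n(\sum D_i)^n$.
Thus $e_u'(b)$ is a constant multiple of $b^{-n-1}$ for large $b$.
Integration gives the upper bound.

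(ii) Integrate Proposition~\ref{prop:improved} over $[\beta,B]$ with $B$ finite.
By (C) and the density of bounded rays, the resulting inequality holds for all rays.
Then let $B\to\infty$.

For sharpness, let $S$ be a two-dimensional complex torus of algebraic dimension one.
Let $C\subset S$ be a fiber of its map onto an elliptic curve.
The class $\{C\}$ contains a constant semipositive form $\theta_C$ of rank one.
Choose another constant semipositive form $\theta_0$ of rank one with
$\theta_0+\theta_C>0$. On the non-projective manifold $X=S\times\PP^{n-2}$, take
\[
 D_1=C\times\PP^{n-2}+S\times H,\qquad
 \theta_1=\theta_C+\omega_{\rm FS},\qquad y_1=1,
\]
where $H$ is a hyperplane, empty if $n=2$.
Proposition~\ref{prop:examples} applies with $P(y)=\min\{y,1\}^{n-1}$.
It gives $e_u'(b)=b^{-n}J^\rad(u)$ for $b\ge1$. Hence
\[
 \cM^\rad(u)-s_\beta(u)=\frac{\beta^{1-n}}{n-1}\,J^\rad(u),\qquad\beta\ge1.\qedhere
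\]
\end{proof}

\begin{remark}[A general upper bound]\label{rem:point}
In every K\"ahler class, $\gamma_\Omega(\beta,\infty)\le C/\beta$.
To see this, choose an $\omega$-psh function $\varphi\le0$ which equals
$\epsilon\log|z|^2+O(1)$ near a point and is smooth elsewhere.
Put $u_t=\max\{\varphi,-\epsilon t\}$.
The maximal ideal of the point has log canonical threshold $n$, computed by the
exceptional divisor of its blowup.
The proof of Proposition~\ref{prop:examples} therefore gives
$W(x,h)=1-c(\epsilon-x-nh)_+^n$ for some $c>0$.
Proposition~\ref{prop:volume} then gives $e_u'(b)=O(b^{-2})$.
\end{remark}

\section{Stability criteria at the endpoint}\label{sec:endpoint}

\begin{lemma}[Extremal rays with nonpositive slope]\label{lem:Pn}
Let $n\ge2$. Suppose that a ray $u$ satisfies $\cM^\rad(u)\le0$ and
$s_\beta(u)\ge-G_A(\beta)J^\rad(u)$ for some finite $\beta>0$.
Then $\sigma_u=\delta_A$ and $X\simeq\PP^n$.
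\end{lemma}

\begin{proof}
The hypotheses force $\cM^\rad(u)=0$ and equality in \eqref{eq:LZ} with $B=\infty$.
By Theorem~\ref{main:B}, $\sigma_u=\delta_A$, and $u$ is a cone ray of a divisor $D$
with $\{D\}=A\Omega$. In particular, $D$ is ample and $X$ is projective.

Let $v_t=\max\{\varphi_D,-Rt\}$ be the corresponding subgeodesic.
The current $\omega_{v_t}$ is supported in the set where $v_t=-Rt$. Hence
\[
 \AM(v_t)=-\frac n{n+1}Rt+O(1),\qquad
 \cJ_{\Ric}(v_t)=\frac{\bar S}{n(n+1)}Rt+O(1).
\]
By (C), the slope of $\cJ_{\Ric}$ along $u$ is $\bar SJ^\rad(u)/n^2$.
By \eqref{eq:radial}, $e_u(b)\to\frac{n+1}nAJ^\rad(u)$ as $b\to\infty$. Therefore
\[
 0=\cM^\rad(u)=\frac1n\,\bigl(K_X+(n+1)D\bigr)\cdot\Omega^{n-1}\,J^\rad(u).
\]
By Mori's cone theorem \cite{Mori}, $K_X+(n+1)D$ is nef.
Having degree zero, it is numerically trivial.
The Kobayashi--Ochiai theorem \cite{KO} gives $X\simeq\PP^n$.
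\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:endpoint}]
Existence of the metric gives both inequalities with zero on the right-hand side.
This is \cite[Theorems~1.1 and~5.5]{DZ} for (i), and \cite[Theorem~2]{LZ} for (ii).
We prove sufficiency.

(i) Every ray of finite Mabuchi slope is a limit, for the distance
$\lim d_1(u_t,v_t)/t$, of rays of test configurations in the stated family.
See \cite[Theorem~1.2]{Li} in the polarized case, and \cite{MP} and
\cite[proof of Theorem~5.5]{DZ} in general.
By (C), the assumed inequality holds for all such rays.

Suppose that $\Omega$ does not contain a unique cscK metric.
Then $\cM$ is not coercive, and there is a ray with $\cM^\rad\le0$ \cite{CC,DL}.
Lemma~\ref{lem:Pn} gives $X\simeq\PP^n$.
After scaling, $\omega$ may be taken to be the Fubini--Study form and $A=1$. The ray
\[
 u_t=\log\frac{e^{-t}|z_0|^2+|z_1|^2+\dots+|z_n|^2}{|z_0|^2+\dots+|z_n|^2}
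\]
is generated by automorphisms, so $\cM^\rad(u)=0$.
Lemma~\ref{lem:Pn} and Theorem~\ref{main:A} give $\tau(u)=1$.
But $\tau(u)\ge\lct(u_\infty)=n\ge2$, a contradiction.

(ii) Suppose that there is no cscK metric.
Write $u^\xi$ for the twist of a ray $u$ by a real cocharacter $\xi$ of the maximal
torus. By \cite[Proposition~7.4]{LZ}, there is a ray $u$ with $\cM^\rad(u)\le0$ and
$N:=\inf_\xi J^\rad(u^\xi)>0$.
The same proposition gives equivariant test configurations $\cT_j$ with
\[
 N_\HH(\cT_j)\to N,\qquad
 \mathscr R^{\max}_{\beta,\HH}(\cT_j)\to\sup_\xi s_\beta(u^\xi).
\]
Its proof shows that $s_\beta(u^\xi)$ is continuous in $\xi$ and that the supremum may
be taken over a compact ball. So the supremum is attained at some twist $v=u^\xi$.
The hypothesis gives
\[
 s_\beta(v)\ge-G_A(\beta)N\ge-G_A(\beta)J^\rad(v).
\]
The Futaki character vanishes on $\operatorname{Lie}\HH$, so
$\cM^\rad(v)=\cM^\rad(u)\le0$. By Lemma~\ref{lem:Pn}, $X\simeq\PP^n$.
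Every K\"ahler class on $\PP^n$ contains a cscK metric, which is a contradiction.
\end{proof}

\end{document}
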